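\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=15cm,textheight=22cm,centering]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}

\title[Sharp existence criteria for the combined NLS on graphs]{Sharp existence criteria for NLS ground states with combined nonlinearities on non-compact metric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the NLS energy with an $L^2$-critical and a subcritical power on a non-compact metric graph. When both are focusing, Pierotti and Soave proved that ground states exist if the ground state level is below that of the line. We replace this hypothesis by a necessary and sufficient geometric condition, valid for masses near the critical one and for large coupling. We also decide existence for small masses, apart from one borderline case. We show that the length of a terminal edge has a sharp existence threshold when the edge is attached to a graph with a cycle covering, but not in general. Finally, we find graphs without a cycle covering whose critical mass equals that of the line.
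\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the minimization of the energy
\begin{equation}\label{E}
E_\alpha(u,\cG)=\int_{\cG}\Big(\frac12|u'|^2-\frac16|u|^6-\frac{\alpha}{p}|u|^p\Big),\qquad \alpha\in\R,\quad 2<p<6,
\end{equation}
on the set $H^1_\mu(\cG)$ of real functions $u\in H^1(\cG)$ with mass $\int_\cG u^2=\mu$. Here $\cG$ is a connected metric graph with finitely many edges, at least one of which is a half-line. Deleting the open half-lines leaves the \emph{compact core} $\cK$. The infimum is denoted by $\cE_\alpha(\mu,\cG)$, and minimizers are called \emph{ground states}. For some $\lambda\in\R$ they solve
\begin{equation}\label{nls}
-u''+\lambda u=|u|^4u+\alpha|u|^{p-2}u
\end{equation}
on the edges, with Kirchhoff conditions at the vertices.

The theory for a single power is due to Adami, Serra and Tilli \cite{AST1,AST3,AST2}. The energy \eqref{E} was studied by Soave \cite{So} on the line and by Pierotti and Soave \cite{PS} on graphs. Later work deals with localized nonlinearities \cite{LLZ} and periodic graphs \cite{SV}. In \cite{SV}, Soave and Villata also settled the two endpoint questions left open in \cite{PS} for $\alpha<0$. For $\alpha>0$, the main theorem of \cite{PS} makes existence conditional on an inequality between energy levels. Our main aim is to decide existence from the geometry of $\cG$.

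The closest result in this direction that we know is that of Berkolaiko, Marzuola and Pelinovsky \cite[Corollary 1.3]{BMP}, for the cubic equation at large mass. They prove existence if $\cG$ has a terminal edge or a loop incident to a single edge. If $\cG$ has no terminal edge and no loop incident to one or two edges, they exclude ground states within a family of edge-localized solutions. Loops incident to two edges are left undecided.

\subsection{Statement of the main results}

Let $\mu_\R=\pi\sqrt3/2$ and $\mu_{\R^+}=\mu_\R/2$. Put $\tilde\mu_\cG=\mu_{\R^+}$ if $\cG$ has a terminal point (a vertex of degree one), and $\tilde\mu_\cG=\mu_\R$ otherwise.

We call an edge a \emph{stem} if removing one of its interior points leaves a bounded component. The graphs without stems are those with a \emph{cycle covering}, in the terminology of \cite{AST2,PS}. The compact subgraph lying beyond a stem is a \emph{bulb} if it contains no further stem. Its \emph{base} is the vertex where it meets the stem.

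A \emph{chain} is the graph obtained from $[-h,h]$ by identifying $x_i$ with $-x_i$ for some $0<x_1<\dots<x_r=h$. Its base is the point $\pm h$. Thus a chain is a string of circles touching at antipodal points. A single point also counts as a chain, with $h=0$. When we say that a bulb is a chain, we require the bases to agree. For example, a terminal point and a single loop are chains, while two loops attached at the base are not. Attaching two half-lines at the base of a chain gives $\R$ or a \emph{tower of bubbles} \cite[Example 2.4]{AST1}.

\subsection*{Focusing lower order term: $\alpha>0$}

By \cite[Theorem 1.1]{PS}, the level $\cE_\alpha(\mu,\cG)$ is finite exactly for $\mu<\tilde\mu_\cG$, and it is then attained provided that
\begin{equation}\label{strict}
\cE_\alpha(\mu,\cG)<\cE_\alpha(\mu,\R).
\end{equation}
Set $\Lambda(\alpha,\mu)=-2\cE_\alpha(\mu,\R)/\mu$, and consider the condition
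\begin{equation}\tag{C}\label{C}
\text{some bulb of $\cG$ is a chain, or $\cG$ is $\R$ or a tower of bubbles.}
\end{equation}

\begin{theorem}\label{thm:large}
Let $\cG$ be a non-compact graph and $p\in(2,6)$. There is $\Lambda_0=\Lambda_0(\cG,p)$ such that, whenever $\alpha>0$, $\mu\in(0,\tilde\mu_\cG)$ and $\Lambda(\alpha,\mu)\ge\Lambda_0$,
\[
\cE_\alpha(\mu,\cG)\text{ is attained}\quad\iff\quad \cG\text{ satisfies \eqref{C}}.
\]
The same equivalence holds
\begin{itemize}
\item[($i$)] for each $\alpha>0$ and all $\mu<\tilde\mu_\cG$ close enough to $\tilde\mu_\cG$;
\item[($ii$)] for each $\mu\in(0,\tilde\mu_\cG)$ and all large enough $\alpha$.
\end{itemize}
\end{theorem}

At the other end of the mass interval the criterion is different. If $\cG$ has exactly two half-lines, with origins $z_1,z_2$, define
\begin{gather*}
J(w,a)=\int_\cK\big(2w-|w'|^2\big)+\frac23\sum_i a_i^3,\\
\Theta(\cG)=\sup\Big\{J(w,a):\ w\in H^1(\cK),\ a\in\R^2,\ a_1+a_2=|\cK|,\ w(z_i)=-\tfrac12a_i^2\Big\}.
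\end{gather*}
If $z_1=z_2$ and $|\cK|>0$, the constraints force $a_1=a_2$, and
\begin{equation}\label{torsion}
\Theta(\cG)=T(\cK)-\frac{|\cK|^3}{12},\qquad T(\cK)=\max_{w(z_1)=0}\int_\cK\big(2w-|w'|^2\big).
\end{equation}
So $\Theta$ compares the torsional rigidity of the core (see \cite{MP}) with that of an interval of the same length.

\begin{theorem}\label{thm:small}
Let $\cG$ have $n$ half-lines, $p\in(2,6)$ and $\alpha>0$. For all small enough $\mu>0$:
\begin{itemize}
\item[($i$)] a ground state exists if $n=1$, or if $n=2$ and $\Theta(\cG)>0$;
\item[($ii$)] no ground state exists if $n\ge3$, or if $n=2$ and $\Theta(\cG)<0$.
\end{itemize}
\end{theorem}

We do not decide the case $\Theta(\cG)=0$, and we have no geometric criterion for intermediate masses. One might hope that at most one transition separates the two regimes. This is false.

\begin{proposition}\label{prop:middle}
Let $p\in(2,6)$.
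\begin{itemize}
\item[($i$)] For every $\alpha>0$ there is a graph on which the masses of ground states do not form an interval.
\item[($ii$)] For every $\mu\in(0,\mu_{\R^+})$ and $r\ge0$ there are a graph $\cG$ and $0<\alpha_1<\dots<\alpha_{2r+1}$ such that $\cE_{\alpha_i}(\mu,\cG)$ is attained exactly when $i$ is even.
\end{itemize}
\end{proposition}

Next, let $\cG_\ell$ be $\cG$ with a terminal edge of length $\ell>0$ attached at a fixed vertex. If $\mu<\mu_{\R^+}$ and $\cG$ has no ground state, then $\cG_\ell$ has one for large $\ell$ and none for small $\ell$ \cite[Propositions 1.4 and 1.5]{PS}. It is asked in \cite[Remark 1.1]{PS}, for star graphs, whether the transition is sharp. For a single power, sharpness on stars is \cite[Theorem 4.4]{AST3}, and the introduction of \cite{AST3} asks whether it is a general fact.

\begin{theorem}\label{thm:tip}
Let $p\in(2,6)$ and $\alpha>0$.
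\begin{itemize}
\item[($i$)] If $\cG$ has a cycle covering and $\mu\in(0,\mu_{\R^+})$, there is $\ell^*\in[0,\infty)$ such that $\cE_\alpha(\mu,\cG_\ell)$ is attained if and only if $\ell\ge\ell^*$. If $\cG$ is neither $\R$ nor a tower of bubbles, then $\ell^*>0$.
\item[($ii$)] There are a graph $\cG$ and $0<\ell_1<\ell_2$ such that, for all small $\mu$, ground states exist on $\cG_{\ell_1}$, but neither on $\cG$ nor on $\cG_{\ell_2}$.
\end{itemize}
\end{theorem}

\subsection*{Vanishing or defocusing lower order term: $\alpha\le0$}

Let $\mu_\cG\in[\mu_{\R^+},\mu_\R]$ be the critical mass of \cite{AST2}, that is, the largest $\mu$ with $\cE_0(\mu,\cG)=0$. For $\alpha<0$, a ground state exists if and only if $\cG$ has no terminal point, $\mu_\cG<\mu\le\mu_\R$, and $\alpha\ge\bar\alpha$, for a certain $\bar\alpha=\bar\alpha(\cG,p,\mu)\in(-\infty,0)$. See \cite[Proposition 1.6, Theorem 1.7]{PS} and \cite{SV}.

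It remains to know when $\mu_\cG<\mu_\R$. This is settled in \cite{AST2} except for graphs \emph{of type (4)}, namely those with at least two half-lines, no terminal point and no cycle covering. Whether such a graph can have $\mu_\cG=\mu_\R$ is recorded as an open problem in \cite{PS}. Let $\cG^\eps$ be obtained from $\cG$ by multiplying the lengths of all bounded stems by $\eps$.

\begin{theorem}\label{thm:four}
Let $\cG$ be of type (4) and $p\in(2,6)$.
\begin{itemize}
\item[($i$)] If some bulb is a chain, then $\mu_{\cG^\eps}<\mu_\R$ for every $\eps>0$.
\item[($ii$)] If no bulb is a chain, there is $\eps_0>0$ such that $\mu_{\cG^\eps}=\mu_\R$ for $\eps<\eps_0$. For these $\eps$, the graph $\cG^\eps$ has no ground state for any $\alpha\in\R$ and any $\mu>0$.
\end{itemize}
\end{theorem}

The simplest example for ($ii$) is a line with a short edge attached, carrying two loops at its far end.

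\begin{remark}
The proofs of Theorems \ref{thm:large}($ii$), \ref{thm:small} and \ref{thm:tip} also apply when the term $|u|^6$ is dropped from \eqref{E}. This is the case $\beta=0$ below, and the facts (K1)--(K4) are then supplied by \cite{AST1,AST3}. For a single subcritical power, large $\alpha$ is equivalent to large mass. Hence \eqref{C} characterizes existence at large mass, which covers the case left open in \cite{BMP}.
\end{remark}

\subsection*{Structure of the paper}
Section \ref{sec:pre} sets up the main tool. It is a quantitative form of the preimage counting of \cite{AST1}, which weighs the levels that a ground state takes once against those it takes several times. Section \ref{sec:foc} contains the proofs for $\alpha>0$, and Section \ref{sec:def} the proof of Theorem \ref{thm:four}.

\section{Preliminaries}\label{sec:pre}

Unless stated otherwise, $\alpha\ge0$. Positive constants $c,C$ depend only on $p$ and $\cG$, and never on $\alpha$, $\mu$ or $\eps\in(0,1]$.

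\subsection{Known results}
Up to sign, ground states are strictly positive (see \cite[Proposition 3.3]{AST1}), and we always take them so. We have $\cE_\alpha(\mu,\cG)\le\cE_\alpha(\mu,\R)\le0$ by \cite[Section 2]{PS}. We also use the following facts, where $\alpha>0$ in (K1)--(K4).
\begin{itemize}
\item[(K1)] $\cE_\alpha(\mu,\cG)$ is finite and negative for $\mu<\tilde\mu_\cG$, and is $-\infty$ otherwise. When finite, it is attained if $\cG=\R$ or if \eqref{strict} holds \cite[Theorems 1.1 and 2.2]{PS}.
\item[(K2)] If $\cG$ has no stem and $\mu<\mu_\R$, a ground state exists if and only if $\cG$ is $\R$ or a tower of bubbles \cite[Theorem 1.3]{PS}.
\item[(K3)] If $\mu<\tilde\mu_\cG$, every minimizing sequence has a subsequence that converges either to a ground state or locally uniformly to $0$ \cite[Lemma 3.5]{PS}.
\item[(K4)] If $\mu<\mu_{\R^+}$ and $\cG$ has no ground state, this remains true after attaching, at a given point, a connected compact graph of small enough total length \cite[Proposition 3.7]{PS}.
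\item[(K5)] If $\cG$ is of type (4) and $\mu_\cG<\mu_\R$, then $\cE_0(\mu_\R,\cG)$ is attained \cite[Section 3]{AST2}.
\end{itemize}
Since $E_\alpha(s\psi,\cG)\le s^2E_\alpha(\psi,\cG)$ for $s\ge1$, the levels are non-increasing in $\mu$. So \eqref{strict} holds as soon as some $\psi$ of mass \emph{at most} $\mu$ has $E_\alpha(\psi,\cG)<\cE_\alpha(\mu,\R)$.

\subsection{Stems and bulbs}
For a bulb $B$ with base $b$, let $h(B)=\max_{x\in B}d(b,x)$.

\begin{lemma}\label{lem:bulb}
The bounded side of every stem contains a bulb. A bulb $B$ stays connected when an interior point of one of its edges is removed. Moreover $|B|\ge2h(B)$, with equality if and only if $B$ is a chain.
\end{lemma}

\begin{proof}
If the subgraph beyond a stem contains another stem, the subgraph beyond the latter is strictly smaller. Iterating, we reach a bulb. If an interior point of an edge disconnected $B$, the part not containing $b$ would be cut off from the rest of $\cG$, and that edge would be a stem.

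Let $x\in B$ be farthest from $b$, and regard it as a vertex. By Menger's theorem, two edge-disjoint paths in $B$ join $b$ to $x$, so $|B|\ge2h(B)$. Equality means that both paths are geodesics and that they cover $B$. They then meet only at finitely many points, with equal arclength parameters, so $B$ is a chain. The converse is clear.
\end{proof}

\subsection{Solitons and basic estimates}
For $t\ge0$ and $k>0$ let
\[
f(t)=t^5+\alpha t^{p-1},\qquad F(t)=\int_0^tf,\qquad W(t)=k^2t^2-2F(t).
\]
With $\lambda=k^2$, equation \eqref{nls} reads $u''=W'(u)/2$. Its action is
\[
S(u)=\frac12\int\big(|u'|^2+W(u)\big)=E_\alpha(u)+\frac{k^2}2\int u^2 .
\]
The function $W$ has one positive zero $M$ and one positive critical point $t_*<M$. We have $W'>0$ on $(0,t_*)$, and $W''<0$ on $[t_*,\infty)$ because $f'(t)>f(t)/t$. The \emph{soliton} $\phi$ is the even positive solution in $H^1(\R)$. It satisfies $\phi(0)=M$ and $|\phi'|^2=W(\phi)$.

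To obtain estimates uniform in $\alpha$ and $k$, put $\beta=M^4/(3k^2)$. Then $\beta\in[0,1]$ and
\[
W(Ms)=k^2M^2W_\beta(s),\qquad W_\beta(s)=s^2-\beta s^6-(1-\beta)s^p,\qquad \phi(x)=M\varphi_\beta(kx),
\]
where $\varphi_\beta$ is the soliton of $W_\beta$. Since $W_\beta(s)\ge s^2-s^p$ on $[0,1]$, the functions $\varphi_\beta$ decay uniformly in $\beta$. Moreover $t_*\ge cM$, and
\begin{equation}\label{Sphi}
S(\phi)=\int_\R|\phi'|^2=kM^2A_\beta,\qquad A_\beta=2\int_0^1\sqrt{W_\beta}\in[c,1].
\end{equation}

The next lemma uses a standard comparison between energy and action, for which see \cite{DST}.

\begin{lemma}\label{lem:apriori}
Let $u$ be a ground state of mass $\mu$. Its multiplier satisfies $\lambda=k^2>\Lambda(\alpha,\mu)\ge0$. With this $k$,
\begin{equation}\label{action}
S(su)\le S(u)\le S(\phi)\qquad\text{for all }s>0.
\end{equation}
The function $v=u/M$ has the form $\varphi_\beta(kx+y)$ on each half-line, and, with constants depending only on $p$,
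\begin{equation}\label{bounds}
\int_\cG\big(k^{-1}|v'|^2+kv^2\big)\le C,\qquad c\le\max v\le C .
\end{equation}
\end{lemma}

\begin{proof}
Testing \eqref{nls} with $u$ gives the Nehari identity $\int(|u'|^2+\lambda u^2)=\int f(u)u$. As $f(t)t\ge pF(t)$,
\begin{equation}\label{nehari}
E_\alpha(u,\cG)+\frac{\lambda\mu}2\ge\Big(\frac12-\frac1p\Big)\int_\cG f(u)u>0 .
\end{equation}
Hence $\lambda>\Lambda(\alpha,\mu)$. Since $f(t)/t$ increases, the Nehari identity shows that $s\mapsto S(su)$ is maximal at $s=1$. The same holds for $\phi$. If $s\phi$ has mass $\mu$, then $E_\alpha(u,\cG)\le E_\alpha(s\phi,\R)$, so $S(u)\le S(s\phi)\le S(\phi)$.

The integral bound follows from \eqref{Sphi}, \eqref{action} and \eqref{nehari}. It implies $\max v^2\le2\|v\|_2\|v'\|_2\le C$. The Nehari identity also forces $\max u>t_*$. Finally, on a half-line the constant $|u'|^2-W(u)$ vanishes, so $u$ is a translate of $\phi$ there.
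\end{proof}

\subsection{The rearrangement deficit}
Let $u$ be a ground state. A level $t\in(0,\max u)$ is \emph{regular} if it is not taken at a vertex or at a zero of $u'$. On each edge, $u$ is constant or has finitely many critical points. So all but finitely many levels are regular. For these, set
\[
N(t)=\#u^{-1}(t),\qquad P(t)=\sum_{u(x)=t}|u'(x)|,\qquad R(t)=\sum_{u(x)=t}\frac1{|u'(x)|},\qquad D=P-\frac4R .
\]
A regular level is \emph{simple} if $N(t)=1$. By the Cauchy--Schwarz inequality $PR\ge N^2$, so that
\begin{equation}\label{D}
D=-3P\ \text{ if }N=1,\qquad D\ge0\ \text{ if }N=2,\qquad D\ge\tfrac59P\ \text{ if }N\ge3 .
\end{equation}
When $N=2$, we have $D=0$ only if the two values of $|u'|$ agree.

Let $\hat u\in H^1(\R)$ be the symmetric rearrangement of $u$ \cite[Section 3]{AST1}. At a regular level $|\hat u'|=2/R$, so the coarea formula gives
\begin{equation}\label{deficit}
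\int_\cG|u'|^2-\int_\R|\hat u'|^2=\int D\,dt .
\end{equation}
This quantity is non-positive, because $E_\alpha(u,\cG)\le\cE_\alpha(\mu,\R)\le E_\alpha(\hat u,\R)$. Therefore
\begin{equation}\label{balance}
\int D^+\,dt\le\int D^-\,dt=3\int_{\{N=1\}}P\,dt .
\end{equation}

\begin{lemma}\label{lem:simple}
Let $u$ be a ground state.
\begin{itemize}
\item[($i$)] If $t=u(x)$ is a simple level, then $x$ lies on a stem, and $\{u>t\}$ is the bounded component of $\cG\setminus\{x\}$. If simple levels exist, there is a bulb $B$ such that $\min_Bu$ exceeds all of them.
\item[($ii$)] If $\cG$ has a stem and at most one terminal point, simple levels exist.
\item[($iii$)] If $\cG\ne\R$ has at least two half-lines, then $\max u$ is attained on $\cK$.
\end{itemize}
\end{lemma}

\begin{proof}
($i$) The set $\{u>t\}$ is bounded and open, with boundary $\{x\}$. This gives the first claim. These sets are nested, and each contains one of the finitely many bulbs. So some bulb lies in all of them.

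($ii$) Suppose there is no simple level. By \eqref{balance} and continuity, $D=0$ and $N=2$ at every regular level. By \eqref{deficit}, $\hat u$ is a ground state on $\R$, hence a soliton. So $u$ is constant on no edge, and its level sets are finite. Moreover $|u'|=\gamma(u)$ on $\cG$, where $\gamma(t)$ is the value of $|\hat u'|$ at level $t$, which is positive for $0<t<\max u$.

By the Kirchhoff condition, every vertex with $u<\max u$ then has even degree. The degrees of the maximum points add up to $2$, since levels near the maximum are taken twice. As there is at most one terminal point, there is a single maximum point, of degree $2$. Thus all degrees are even. But the degrees of the vertices on the bounded side of a stem have an odd sum, a contradiction.

($iii$) We argue as in \cite[Proposition 2.5]{AST3}. If the maximum is attained on a half-line, extend that half-line to a copy $\Gamma\subset\cG$ of $\R$. Every level is taken at least twice on $\Gamma$, so there is no simple level. As in ($ii$), $N=2$ and all level sets are finite. Hence $\cG\setminus\Gamma$ is finite, and so it is empty.
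\end{proof}

\section{Proof of the main results in the focusing case}\label{sec:foc}

\subsection{Proof of Theorem \ref{thm:large}}
The three preliminary statements below allow $\alpha=0$, for use in Section \ref{sec:def}. The first is a truncated version of the cut-and-paste constructions in \cite[Section 3]{AST3}.

\begin{lemma}\label{lem:test}
Suppose that some bulb of $\cG$ is a chain, and that its stem has length at least $\ell$. If $k\ell$ exceeds a constant depending only on $p$, there is $\psi\in H^1(\cG)$ with $\|\psi\|_2\le\|\phi\|_2$ and $E_\alpha(\psi,\cG)<E_\alpha(\phi,\R)$.
\end{lemma}

\begin{proof}
The chain is a quotient of $[-h,h]$ and $\phi$ is even, so we may put $\psi=\phi$ on it. Let $g(x)=\phi(h+x/2)$ for $x\ge0$. Then $g$ is equimeasurable with $\phi|_{\{|x|>h\}}$, and $\int_{|x|>h}|\phi'|^2=4\int_0^\infty|g'|^2$.

Let $\eta(x)=\min\{1,(2-2x/\ell)^+\}$. Put $\psi=\eta g$ on the stem, with $x$ the distance from the base, and $\psi=0$ on the rest of $\cG$. Then $\|\psi\|_2\le\|\phi\|_2$. Since $\frac12|(\eta g)'|^2\le|g'|^2+|\eta'|^2g^2$,
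\[
E_\alpha(\psi,\cG)-E_\alpha(\phi,\R)\le-\int_0^\infty|g'|^2+\int_{\ell/2}^\infty\Big(\frac{4g^2}{\ell^2}+F(g)\Big).
\]
For $x\ge\ell/2$ we have $g/M\le\varphi_\beta(k\ell/4)$. If $k\ell$ is large, this gives $F(g)\le k^2g^2/12$. For such $x$,
\[
|g'|^2-F(g)=\tfrac14W(g)-F(g)\ge\tfrac18k^2g^2>4g^2/\ell^2 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:grad}
Let $u$ be a ground state with multiplier $k^2$. If every edge that is not a stem has length at least $1/k$, then $|u'|\le Cku$ on $\cG$, where $C$ depends only on the number of edges.
\end{lemma}

\begin{proof}
Let $e$ be an edge issuing from a vertex $z$, and let $\partial_eu(z)$ be the outgoing derivative. If $e$ is a stem, let $\Omega$ be the closure of the component of $\cG\setminus\{z\}$ that meets $e$. Otherwise let $\Omega$ be the initial segment of $e$ of length $1/k$. In both cases $z$ has degree one in $\Omega$, and $\eta=(1-k\,d_\Omega(z,\cdot))^+$ is supported on a set of measure at most $C/k$. Since $u''\le k^2u$ and $u'(\eta^2/u)'\le|\eta'|^2$ (Picone's inequality),
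\[
k^2\int_\Omega\eta^2\ge\int_\Omega u''\,\frac{\eta^2}u\ge-\frac{\partial_eu(z)}{u(z)}-\int_\Omega|\eta'|^2 .
\]
Thus $\partial_eu(z)\ge-Cku(z)$ for all $e$ and $z$. The Kirchhoff condition then gives $|\partial_eu(z)|\le Cku(z)$. Along an edge, in either orientation, $(u'/u)'\le k^2-(u'/u)^2$. So $u'/u$ never exceeds the larger of $k$ and its initial value.
\end{proof}

\begin{proposition}\label{prop:freq}
Suppose that $\cG$ has a stem and that no bulb is a chain. There is $k_0=k_0(\cG,p)$ such that every ground state on $\cG^\eps$ has $k\le k_0$, for all $\eps\in(0,1]$, $\alpha\ge0$ and $\mu>0$.
\end{proposition}

\begin{proof}
Suppose there is a sequence of such ground states $u$ with $k\to\infty$. The graph has no terminal point, so Lemma \ref{lem:simple} gives a bulb $B$ such that all simple levels lie below $\tau=\min_Bu$. Bulbs do not depend on $\eps$, so we may assume that $B$ is fixed. Let $b$ be its base. By Lemma \ref{lem:bulb}, $\Delta=|B|-2h(B)>0$.

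We first show that $\log u$ has slope close to $k$ on most of $B$. By Lemma \ref{lem:grad}, $q=u'/(ku)$ is uniformly bounded. It solves $k^{-1}q'=1-q^2-V$, where $V=f(u)/(k^2u)\le Cv^{p-2}$. By \eqref{bounds}, $v$ is bounded and tends to $0$ in $L^2$, so $\int_BV\to0$. Integrating
\[
(1-q^2)^2=k^{-1}\big(q-q^3/3\big)'+V(1-q^2)
\]
over the edges of $B$, we find that $|q|\to1$ in $L^2(B)$.

Let $Z$ be the set of points of $B$ where $u$ takes a regular level with $N\ge3$. A regular level in $(\tau,u(b))$ is taken at least twice in $B$, by Lemma \ref{lem:bulb}, and once more on a path from $b$ to infinity. So the regular levels taken on $B\setminus Z$ lie above $u(b)$, and each is taken at most twice. If $\Gamma$ is a geodesic from $b$ to a maximum point of $u|_B$, the coarea formula gives
\[
\int_{B\setminus Z}|q|\le\frac2k\log\frac{\max_Bu}{u(b)}\le2\int_\Gamma|q|\le2h(B)+o(1).
\]
Hence $\int_Z|q|\ge\Delta-o(1)$, and
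\[
\int_{\{N\ge3\}}P\,dt\ge\int_Z|u'|^2\ge k^2\tau^2\int_Zq^2\ge k^2\tau^2\,\frac{\Delta^2-o(1)}{|B|}.
\]
On the other hand, Lemma \ref{lem:grad} gives $\int_{\{N=1\}}P\,dt\le\int_0^\tau Ckt\,dt\le Ck\tau^2$. For large $k$ these two bounds contradict \eqref{D} and \eqref{balance}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:large}]
If $\cG$ has no stem, apply (K2). If some bulb is a chain, let $\phi$ be an even ground state of mass $\mu$ on $\R$. By Lemma \ref{lem:apriori}, it is a soliton with $k^2>\Lambda(\alpha,\mu)$. For large $\Lambda(\alpha,\mu)$, Lemma \ref{lem:test} gives \eqref{strict}, and so a ground state. In the remaining case, Lemma \ref{lem:apriori} and Proposition \ref{prop:freq} exclude ground states once $\Lambda(\alpha,\mu)\ge k_0^2$.

Point ($ii$) follows because $\Lambda(\alpha,\mu)\to\infty$ as $\alpha\to\infty$. For ($i$), note that $\cE_\alpha(\mu,\cG)$ is upper semicontinuous in $\mu$, being the infimum of $E_\alpha(\sqrt\mu\,\psi,\cG)$ over $\|\psi\|_2=1$. By (K1), it tends to $-\infty$ as $\mu\uparrow\tilde\mu_\cG$. Applied to $\R$, this shows that $\Lambda(\alpha,\mu)\to\infty$ as $\mu\uparrow\mu_\R$, which settles graphs without terminal points. If $\cG$ has a terminal point, then \eqref{C} holds. So does \eqref{strict} for $\mu$ near $\mu_{\R^+}$, since $\cE_\alpha(\mu,\R)\ge\cE_\alpha(\mu_{\R^+},\R)>-\infty$.
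\end{proof}

\subsection{Small masses}
For a ground state on any graph, \eqref{bounds} gives $cM^2\le2\sqrt\mu\,\|u'\|_2\le C\sqrt{\mu k}\,M$. Thus $M^2\le C\mu k$, and
\[
k^2=\frac{M^4}3+\frac{2\alpha}pM^{p-2}\le C\mu^2k^2+C\alpha(\mu k)^{\frac{p-2}2}.
\]
Hence $k\to0$ as $\mu\to0$, for fixed $\alpha$.

Let $\kappa=-W_\beta'(1)/2\in[\frac{p-2}2,2]$. Near $y=0$ and $s=0$, uniformly in $\beta$,
\begin{equation}\label{taylor}
\varphi_\beta(y)=1-\tfrac\kappa2y^2+O(y^4),\qquad\varphi_\beta'(y)=-\kappa y+O(y^3),\qquad W_\beta(1+s)=-2\kappa s+O(s^2).
\end{equation}
Consider functions $v\in H^1(\cG)$ of the form
\begin{equation}\label{ansatz}
v=1+\kappa k^2w\ \text{ on }\cK,\qquad v(x)=\varphi_\beta(k(x+a_i))\ \text{ on the $i$-th half-line},
\end{equation}
with $(w,a)$ bounded in $H^1(\cK)\times\R^n$. The $i$-th half-line contributes $\int_{ka_i}^\infty|\varphi_\beta'|^2=\frac12A_\beta-\frac13\kappa^2k^3a_i^3+O(k^5)$ to $S(Mv)/(kM^2)$. The core contributes $\frac12\kappa^2k^3\int_\cK(|w'|^2-2w)+O(k^5)$. Therefore, as $k\to0$,
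\begin{equation}\label{expansion}
\frac{S(Mv)-S(\phi)}{kM^2}=\frac{n-2}2A_\beta-\frac{\kappa^2k^3}2J(w,a)+O(k^5).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:small}]
($i$) Let $\phi$ be an even ground state of mass $\mu$ on $\R$, so that $k\to0$ as $\mu\to0$. We verify \eqref{strict}.

Let $n=1$. On $\R^+$, the function $\phi(x/2)$ has mass $\mu$ and energy $E_\alpha(\phi,\R)-\frac38kM^2A_\beta$. Put $\psi=\phi(|\cK|/2)$ on $\cK$, and $\psi(x)=\phi((|\cK|+x)/2)$ on the half-line. Compared with $\phi(x/2)$, this increases neither the mass nor the kinetic energy. It lowers $\int F$ by at most $|\cK|F(M)=|\cK|k^2M^2/2$. So $E_\alpha(\psi,\cG)<E_\alpha(\phi,\R)$ for small $k$.

Let $n=2$, and fix an admissible pair $(w,a)$ with $J(w,a)>0$. By \eqref{taylor}, we can change each $a_i$ by $O(k^2)$ so that \eqref{ansatz} defines a continuous function $v$. Since $a_1+a_2=|\cK|+O(k^2)$,
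\[
k\int_\cG v^r=\int_\R\varphi_\beta^r+O(k^3)\quad(r=2,p,6),\qquad \frac1k\int_\cG|v'|^2=\int_\R|\varphi_\beta'|^2+O(k^3).
\]
So $s_kMv$ has mass $\mu$ for some $s_k=1+O(k^3)$. By the Nehari identity for $\varphi_\beta$, the derivative of $s\mapsto S(sMv)/(kM^2)$ is $O(k^3)$ between $1$ and $s_k$. Replacing $v$ by $s_kv$ therefore changes \eqref{expansion} by $O(k^6)$, and $S(s_kMv)<S(\phi)$ for small $k$. The two functions have the same mass, so \eqref{strict} follows.

($ii$) We may assume $\cG\ne\R$. Indeed, on $\R$ the function $w=-(x-a_1)^2/2$ on $\cK=[0,|\cK|]$ gives $J=0$, so $\Theta\ge0$. Suppose that ground states $u=Mv$ exist along a sequence $\mu\to0$. We show that $n\ge2$ implies $n=2$ and $\Theta(\cG)\ge0$.

Write $v=\varphi_\beta(kx+y_i)$ on the $i$-th half-line, whose origin is $z_i$, and let $\sigma=\max_i|\varphi_\beta'(y_i)|$. We have $v''=k^2W_\beta'(v)/2=O(k^2)$. Testing this equation on $\cK$ with $1$ and with $v-v(z_1)$, and using $\osc_\cK v\le|\cK|^{1/2}\|v'\|_{L^2(\cK)}$, we get
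\begin{equation}\label{core}
k\sum_i\varphi_\beta'(y_i)=\int_\cK v'',\qquad \osc_\cK v+\|v'\|_{L^2(\cK)}\le C(k\sigma+k^2).
\end{equation}
If all $y_i\ge0$, the first relation gives $\sigma\le Ck$. If some $y_i<0$, then $\max_\cK v\ge1$ by Lemma \ref{lem:simple}($iii$). Hence
\[
\sigma^2=\max_iW_\beta(v(z_i))\le C\max_i\big(1-v(z_i)\big)\le C(k\sigma+k^2),
\]
and again $\sigma\le Ck$.

Thus $\osc_\cK v\le Ck^2$. Since $\max_\cK v\ge c$, the values $v(z_i)\le1$ stay away from $0$. As $W_\beta(v(z_i))\le Ck^2$, we obtain $1-v(z_i)\le Ck^2$ and $|y_i|\le Ck$. So $v$ has the form \eqref{ansatz}, with $(w,a)$ bounded. By \eqref{action} and \eqref{expansion}, $n=2$ and $J(w,a)\ge-Ck^2$.

By \eqref{taylor} and \eqref{core}, $w(z_i)=-a_i^2/2+o(1)$ and $a_1+a_2=|\cK|+o(1)$. Any weak limit of $(w,a)$ is therefore admissible. Since $J$ is weakly upper semicontinuous, $\Theta(\cG)\ge0$.
\end{proof}

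\begin{proof}[Proof of Proposition \ref{prop:middle}]
($i$) Attach two loops to the origin of a half-line. By Theorem \ref{thm:large}($ii$), for some $\alpha$ there is no ground state of mass $\mu_{\R^+}/2$. By (K4), this persists after adding a short terminal edge. The new graph has ground states for small $\mu$, by Theorem \ref{thm:small}, and for $\mu$ near $\mu_{\R^+}$, by Theorem \ref{thm:large}($i$). A mass-preserving dilation turns $\alpha$ into any prescribed positive number.

($ii$) We build by induction a graph with three half-lines from a common vertex $o$, in which no bulb is a chain, and for which \eqref{strict} holds at the even indices. For $r=0$ take the star. At finitely many values of $\alpha$, attaching a small enough compact graph preserves non-existence, by (K4). It also preserves \eqref{strict}, as one sees by extending a competitor by a constant and normalizing.

Attach a short terminal edge at $o$. By Lemma \ref{lem:test}, \eqref{strict} holds for some larger $\alpha$. Then attach two small loops at the terminal point. Now no bulb is a chain, and Theorem \ref{thm:large}($ii$) gives a still larger $\alpha$ without ground states.
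\end{proof}

\subsection{Graphs with a terminal edge}
Lengthening the terminal edge lowers the energy if the ground state exceeds $M$ at the terminal point. We show that this always happens when $\cG$ has a cycle covering. Identify the terminal edge with $[0,\ell]$, with the terminal point at $0$.

\begin{lemma}\label{lem:tip}
If $\cG$ has a cycle covering and $u$ is a ground state on $\cG_\ell$, then $u(0)=\max u>M$.
\end{lemma}

\begin{proof}
The terminal edge is the only stem. By Lemma \ref{lem:simple}, simple levels exist, and each has the form $t=u(x)$ with $\{u>t\}=[0,x)$. If $u'$ vanished at some $x_1\in(0,x)$, then $u$ would be symmetric about both $0$ and $x_1$, and would never reach $t$. So $u'<0$ on $(0,x]$, and $u(0)=\max u=:m$.

Let $\theta>0$ be the infimum of the simple levels. Then $N\ge2$ below $\theta$. On $(\theta,m)$ we have $N=1$ and $P^2=W-W(m)$. At regular levels, integration of the equation gives
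\[
P(t)=-\frac12\int_{\{u>t\}}W'(u),\qquad (P^2)'=W'PR .
\]
The first formula extends $P$ continuously to $(0,\infty)$, with $P=0$ above $m$, because only the level $t_*$ can have a preimage of positive measure. The corresponding function for $\phi$ is $P_0=2\sqrt W$. By the second formula, $P^2-4W$ is non-decreasing on $(0,\min\{\theta,t_*\}]$. So $P\ge P_0$ there.

Suppose that $m\le M$. Then $P\le\sqrt W<P_0$ on $[\theta,M)$. Hence $t_*<\theta$, and there is $t_1\in[t_*,\theta)$ with
\[
P(t_1)=P_0(t_1),\qquad P<P_0\ \text{ on }(t_1,M).
\]
We compare the actions of $u$ and $\phi$ separately below and above $t_1$. Below $t_1$ we have $N\ge2$, so
\begin{equation}\label{below}
\int_{\{u\le t_1\}}\big(|u'|^2+W(u)\big)\ge2\int_0^{t_1}N\sqrt W\ge4\int_0^{t_1}\sqrt W=\int_{\{\phi\le t_1\}}\big(|\phi'|^2+W(\phi)\big).
\end{equation}

Let $\Sigma(t)=\int_{\{u>t\}}(|u'|^2+W(u))$, and define $\Sigma_0$ in the same way for $\phi$. On $(t_*,M]$ let $\zeta=-2W/W'$, so that $\zeta'=-2+2WW''/(W')^2\le-2$. For $t\in(t_1,M)$, testing the equation with $\zeta(u)$ on $\{u>t\}$ gives $\int_{\{u>t\}}W(u)=\zeta(t)P(t)+\int_t^M\zeta'P$. That is,
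\[
\Sigma(t)=\zeta(t)P(t)+\int_t^M(1+\zeta')P .
\]
The same identity holds for $\Sigma_0$ and $P_0$. Subtracting,
\[
\Sigma(t)-\Sigma_0(t)\ge\zeta(t)\big(P(t)-P_0(t)\big)+\int_t^M(P_0-P).
\]
The first term on the right tends to $0$ as $t\downarrow t_1$. This is clear if $t_1>t_*$. If $t_1=t_*$, it holds because $\zeta(t)=O((t-t_*)^{-1})$, $P_0'(t_*)=0$, and
\[
P(t)-P(t_*)=\frac12\int_{\{t_*<u\le t\}}W'(u)=o(t-t_*).
\]
Thus $\Sigma(t_1)>\Sigma_0(t_1)$. With \eqref{below} this gives $S(u)>S(\phi)$, contradicting \eqref{action}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tip}($i$)]
Write $\mathsf E(\ell)=\cE_\alpha(\mu,\cG_\ell)$. Since $\mu<\mu_{\R^+}$, the Gagliardo--Nirenberg inequality bounds almost minimizers in $H^1$, uniformly in $\ell$ \cite[Lemma 3.8]{PS}. Stretching the terminal edge by a factor $1+o(1)$ and normalizing the mass thus changes their energy by $o(1)$. In particular, $\mathsf E$ is continuous on $(0,\infty)$.

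Let $u$ be a ground state on $\cG_\ell$. Extend it by the constant $m=u(0)$ to a function $u_\delta$ on $\cG_{\ell+\delta}$. Choose $s=s(\delta)$ so that $su_\delta$ has mass $\mu$; then $s\to1$ as $\delta\to0$. By Lemma \ref{lem:tip}, $W(sm)<0$ for small $\delta>0$, and \eqref{action} gives
\[
S(su_\delta)=S(su)+\tfrac\delta2W(sm)<S(u).
\]
Hence
\begin{equation}\label{decrease}
\mathsf E(\ell)\text{ is attained}\quad\Longrightarrow\quad\mathsf E(\ell+\delta)<\mathsf E(\ell)\ \text{ for all small }\delta>0 .
\end{equation}

Suppose that $\mathsf E(\ell)$ is attained, and let $\ell'>\ell$. By \eqref{decrease}, the minimum of $\mathsf E$ on $[\ell,\ell']$ is less than $\cE_\alpha(\mu,\R)$. By (K1), a ground state exists at a minimum point. By \eqref{decrease} again, that point is $\ell'$. The lengths with a ground state therefore form a half-line, which is non-empty by Lemma \ref{lem:test}. Let $\ell^*$ be its infimum.

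Suppose $\ell^*>0$, and take ground states $u_j$ for $\ell_j\downarrow\ell^*$. Their maxima $m_j=u_j(0)$ stay away from $0$, because $-\mu F(m_j)/m_j^2\le\mathsf E(\ell_j)\le\cE_\alpha(\mu,\R)<0$. After stretching and normalizing, the $u_j$ form a minimizing sequence on $\cG_{\ell^*}$ whose values at the terminal point stay away from $0$. By (K3), $\mathsf E(\ell^*)$ is attained. The last assertion follows from (K2) and (K4).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tip}($ii$)]
A polynomial of degree at most $2$ can be given arbitrary moments of order $0,1,2$ on $[0,1]$. So for $\delta>0$ there is such a polynomial $\rho$ with
\[
\frac{\ell^3}4+\int_0^1\rho(s)(\ell+s)^2\,ds=\frac14(\ell-\delta)(\ell-3\delta)(\ell-5\delta)\qquad\text{for all }\ell .
\]
Its coefficients are $O(\delta)$. Fix $\delta$ so that $|\rho|<1/4$ on $[0,1]$.

Divide $[0,1]$ into $r$ equal intervals $Q$. In each, mark the final subinterval of length $\int_Q(\frac14+\rho)$, and let $I$ be the union of the marked parts. Identify the two endpoints of each unmarked part. This turns $[0,1]$ into a path carrying $r$ loops. Let $\cG$ be this graph with two half-lines attached at $1$, and form $\cG_\ell$ by attaching the terminal edge at $0$. Put $\cG_0=\cG$.

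The maximizer $w$ in \eqref{torsion} solves $-w''=1$, with Kirchhoff conditions away from $z_1$, and $T(\cK)=\int_\cK|w'|^2$. At a point $s\in I$, the slope $|w'|$ equals the length $\ell+s$ cut off by that point. The terminal edge contributes $\ell^3/3$ to $T(\cK)$, and a loop of length $a\le1/r$ contributes $a^3/12$. Hence, as $r\to\infty$,
\[
\Theta(\cG_\ell)=\frac{\ell^3}3+\int_I(\ell+s)^2\,ds+O(r^{-2})-\frac{(1+\ell)^3}{12}\ \longrightarrow\ \frac{\ell^3}4+\int_0^1\rho(s)(\ell+s)^2\,ds .
\]
For large $r$, $\Theta(\cG_\ell)$ is therefore negative at $\ell=0$, positive at $\ell_1=2\delta$, and negative at $\ell_2=4\delta$. Theorem \ref{thm:small} concludes the proof.
\end{proof}

\section{Proof of the main result in the critical and defocusing cases}\label{sec:def}

\begin{proof}[Proof of Theorem \ref{thm:four}($i$)]
For $\alpha=0$, every soliton has mass $\mu_\R$ and energy $0$. Lemma \ref{lem:test}, with $k$ large, gives $\cE_0(\mu_\R,\cG^\eps)<0$.
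\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:four}($ii$)]
It suffices to exclude, for small $\eps$, all ground states with $\alpha\ge0$. Indeed, (K5) then gives $\mu_{\cG^\eps}=\mu_\R$, and ground states with $\alpha<0$ require $\mu_{\cG^\eps}<\mu\le\mu_\R$ \cite[Proposition 1.6]{PS}.

Suppose that $u_j=M_jv_j$ are ground states on $\cG^{\eps_j}$, with $\eps_j\to0$, $\alpha_j\ge0$ and arbitrary masses. By Proposition \ref{prop:freq}, we may assume that $k_j\to k\in[0,\infty)$ and $\beta_j\to\beta$. We may also assume that the bulb $B$ given by Lemma \ref{lem:simple} is independent of $j$. Let $b$ be its base, and let $L$ be the length of the core of $\cG$. We show that $B$ is a chain. Set
\[
w_j=\frac{v_j-v_j(b)}{k_j^2},\qquad\text{so that}\qquad w_j''=\tfrac12W_{\beta_j}'(v_j)=O(1).
\]
All stems are bounded, since there are at least two half-lines. Integrating $w_j''$ over the bounded side of a point of a stem gives $|w_j'|\le C$ on the stems. Let $D_j$ be defined as $D$, with $w_j$ in place of $u$. By \eqref{balance} and Lemma \ref{lem:simple}($i$),
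\begin{equation}\label{smallD}
\int D_j^+\,dt\le\int D_j^-\,dt\le3\int_{\text{stems}}|w_j'|^2\le C\eps_j .
\end{equation}

\emph{Step 1: the functions $U_j(x)=\hat v_j(x/k_j)$ converge uniformly to $\varphi_\beta$.}
By \eqref{deficit} and \eqref{smallD},
\[
\int_\R|U_j'|^2=\frac1{k_j}\int|v_j'|^2+O(\eps_jk_j^3),\qquad\int_\R U_j^r=k_j\int v_j^r\quad(r\ge2).
\]
So the $U_j$ are bounded in $H^1(\R)$, by \eqref{bounds}. Being even and non-increasing in $|x|$, they converge along a subsequence to some $U$, weakly in $H^1$, uniformly, and in $L^p\cap L^6$. Also $U(0)\ge c$.

Let $S_\beta(U)=\frac12\int_\R(|U'|^2+W_\beta(U))$. It is classical that the minimum of $S_\beta$ on its Nehari manifold is $A_\beta$, and that $\varphi_\beta$ is the only even non-negative minimizer. Choose $s>0$ so that $sU$ lies on that manifold. By \eqref{action},
\[
A_\beta\le S_\beta(sU)\le\liminf_jS_{\beta_j}(sU_j)\le\limsup_jS_{\beta_j}(sU_j)\le A_\beta .
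\]
Hence $sU=\varphi_\beta$, and $U_j\to U$ strongly in $H^1$. The Nehari identity for $u_j$ then passes to the limit, so $s=1$.

\emph{Step 2: on $B$, $w_j\to w$ with $w'\ne0$ almost everywhere.}
Since $w_j(b)=0$, we have $\int_B|w_j'|^2=-\int_Bw_jw_j''\le C\|w_j'\|_{L^2(B)}$. So $w_j$ is bounded in $C^2$ on each edge of $B$. Along a subsequence, $w_j\to w$ in $C^1$ on each edge, $v_j\to v$ uniformly on $B$, and $w''=W_\beta'(v)/2$.

By Lemma \ref{lem:simple}($i$), the set $\{v_j>\min_Bv_j\}$ lies in the core, so it has measure at most $L$. Thus $\min_Bv_j\ge U_j(k_jL/2)$, and Step 1 gives
\[
\varphi_\beta(kL/2)\le v\le1\quad\text{on }B .
\]
If $k=0$, then $v\equiv1$ and $w''<0$. If $k>0$, let $s_*$ be the positive zero of $W_\beta'$. By equimeasurability and Step 1, for small $\delta>0$,
\[
|\{x\in B:v(x)=s_*\}|\le k^{-1}\big|\{|\varphi_\beta-s_*|\le\delta\}\big| ,
\]
and the right side tends to $0$ with $\delta$. In both cases $w''\ne0$ almost everywhere. Hence also $w'\ne0$ almost everywhere.

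\emph{Step 3: conclusion.}
By Sard's theorem, almost every $t\in(\min_Bw,\max_Bw)$ is regular for $w$, and also for $w_j$ when $j$ is large. By Lemma \ref{lem:bulb}, $w$ takes such a level at least twice in $B$. Let $P_w(t)$ and $D_w(t)\ge0$ be computed from these preimages.

For large $j$, each of these preimages is close to a point where $w_j=t$, and the slopes converge. Further preimages can only increase $D_j$, so $\liminf_jD_j(t)\ge D_w(t)$. If $t<0$, then $w_j$ also takes the value $t$ on a path from $b$ to infinity. In that case \eqref{D} gives $\liminf_jD_j(t)\ge\frac59P_w(t)>0$.

By \eqref{smallD} and Fatou's lemma, $\liminf_jD_j^+=0$ almost everywhere. It follows that $\min_Bw=w(b)=0$. It also follows that almost every level $t\in(0,\max_Bw)$ has exactly two preimages in $B$, with a common value $\gamma(t)$ of $|w'|$. A geodesic from $b$ to a maximum point of $w$ meets all these levels. By Step 2 and the coarea formula,
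\[
|B|=2\int_0^{\max_Bw}\frac{dt}{\gamma(t)}\le2h(B).
\]
By Lemma \ref{lem:bulb}, $B$ is a chain, contrary to the assumption.
\end{proof}

\end{document}
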